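\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EG}{\overline{\mathbb E}^G}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\MM}{\widetilde M_G^2(0,T)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Measurable functionals of $G$-Brownian motion]{A variational representation for measurable functionals of $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bou\'e--Dupuis representation for $G$-Brownian motion is proved for every measurable functional, with no assumption of boundedness, integrability, quasi-continuity or non-degeneracy. The result is new even for ordinary Brownian motion. As applications, we show that every law absolutely continuous with respect to Wiener measure is the law of an adapted shift, and we obtain a large deviation principle for Borel functionals of $G$-Brownian motion.
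\end{abstract}

\maketitle

\section{Introduction}

The $G$-expectation $\mathbb E^G$ of Peng (\cite{Peng}) is a model of uncertain volatility. By Denis, Hu and Peng (\cite{DHP}), it is the upper expectation of a weakly compact family of martingale laws, and so it has an extension $\EG$ to all measurable functionals, with an associated capacity $c^G$. Gao (\cite{Gao}) and, independently, Osuka (\cite{Osuka}) proved a variational representation for $\log\mathbb E^G(e^{\Phi(B)})$, where $B$ is a $G$-Brownian motion. Their theorem has three hypotheses: $\Phi$ is bounded, $\Phi$ is quasi-continuous, and $G$ is non-degenerate.

In this paper we remove all three. For every $G$, every horizon $T\le\infty$ and every universally measurable $\Phi$ with values in $[-\infty,\infty]$, we prove
\begin{equation}\label{main}
\log\EG\big(e^{\Phi(B)}\big)=\sup_{\eta\in\MM}\EG\big(\Phi(B^\eta)-H(\eta)\big),
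\end{equation}
where $B^\eta=B+\int_0^\cdot d\qv{B}_s\,\eta_s$ and $H(\eta)=\frac12\int_0^T(\eta_s,d\qv{B}_s\,\eta_s)$. The space $\MM$ is the completion of Peng's simple processes in the energy norm. For non-degenerate $G$ it is the space $(M_G^2(0,T))^d$ used in \cite{Gao}, and we determine exactly for which $G$ the latter space suffices. Gao and Osuka both remark that a representation for continuous martingales would imply their theorem, but was not available. We show that it fails for a single martingale law with random quadratic variation, and holds for every family of laws defined by a constraint on the quadratic variation.

For ordinary Brownian motion the formula is due to Bou\'e and Dupuis (\cite{BD}; see also Borell \cite{Borell}). Its hypotheses were relaxed in \cite{Zhang}, \cite{Lehec} and \cite{Ustunel}. The most general version we know is that of Hariya and Watanabe (\cite{HW}), who assume that $\Phi$ and $e^\Phi$ are integrable. At the end of their Section 2 they leave open whether the integrability of $\Phi^-$ can be dropped. Formula \eqref{main} shows that it can. Criens, Hartmann and Kupper (\cite{CHK}) recently proved a multiplicative formula for all non-negative functionals. There the controlled path may enter the zero set of the functional at a finite loss, whereas in \eqref{main} it must avoid $\{\Phi=-\infty\}$ almost surely. Feyel, \"Ust\"unel and Zakai (\cite[Section 3]{FUZ}) showed that the laws of adapted shifts are dense in total variation among the absolutely continuous laws, and left their characterization open. We prove that every absolutely continuous law occurs, with energy arbitrarily close to its entropy.

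The proof of \eqref{main} has two new ingredients. First, we approximate the optimal drift by a simple one, and restart the approximation with higher accuracy whenever the likelihood ratio moves by a prescribed amount. This gives an invertible shift whose law is within a factor $e^{\pm\epsilon}$ of the optimal law. Second, we show that under an extreme point of the representing family every control of finite energy agrees with an element of $\MM$. We also use the drift of F\"ollmer (\cite{Follmer}), constructed as by L\'eonard (\cite{Leonard}), the inversion of simple shifts (cf.\ \cite{BD}, \cite{Osuka}), the density property of extreme measures (\cite{Douglas}, \cite{JY}), and Tsirelson's equation (\cite{Tsirelson}). Neither PDE regularity nor the $G$-Girsanov formula is needed; for the latter in the degenerate case see Liu (\cite{Liu}).

Section 2 fixes the notation. Section 3 contains the representation, and Section 4 gives two examples showing that its formulation is sharp. Adapted shifts of Wiener measure are treated in Section 5, and large deviations in Section 6.

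\section{Martingale laws and $G$-expectation}

\subsection{Martingale laws and controls}

Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\rr^d$ with $\omega_0=0$, with the locally uniform topology. Let $B$ be the canonical process and $(\mathcal F_t)$ its filtration. Put $\Omega_t=\{\omega_{\cdot\wedge t}:\omega\in\Omega\}$, and let $L_{ip}(\Omega_t)$ be the set of bounded Lipschitz functions of finitely many $B_s$, $s\le t$. We write $\mathbb S_d$ for the symmetric $d\times d$ matrices and $\Ent(Q|P)$ for relative entropy. By convention $E_P(X)=-\infty$ whenever $E_P(X^-)=\infty$.

By Karandikar (\cite{Karandikar}), there is a Borel map $\omega\mapsto\qv{\omega}\in C([0,\infty);\mathbb S_d)$ which, applied to the paths of any continuous semimartingale, gives its quadratic variation. For a Borel set $K\subset C([0,\infty);\mathbb S_d)$, let
$$
\mathcal M(K)=\{P:\ B\text{ is a $P$-local martingale and }P(\qv B\in K)=1\}.
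$$

A \emph{control} is an $\rr^d$-valued $(\mathcal F_t)$-predictable process $\eta$. Thus $\eta_t(\omega)$ depends only on $\omega_{\cdot\wedge t}$. Under a given measure we work with the usual augmentation of $(\mathcal F_t)$. A process predictable for the augmentation, with deterministic initial value, is indistinguishable from a control (\cite[Chapter IV]{DM}), and we identify the two. Set
$$
H_t(\eta)=\frac12\int_0^t(\eta_s,d\qv B_s\,\eta_s),\qquad H(\eta)=H_\infty(\eta),\qquad B^\eta_t=B_t+\int_0^td\qv B_s\,\eta_s .
$$
These are Borel functions of the path; $B^\eta$ is defined where $H(\eta)<\infty$. Note that $\sqrt H$ satisfies the triangle inequality.

Let $\mathcal S_0$ be the set of controls
\begin{equation}\label{simple}
\eta=\sum_{j=0}^{n-1}\xi_jI_{[t_j,t_{j+1})},\qquad 0=t_0<\dots<t_n<\infty,
\end{equation}
with $\xi_j\in L_{ip}(\Omega_{t_j})^d$. We use two standard facts, valid under any law for which $B$ is a semimartingale. If $H(u)<\infty$ a.s., there are $u^n\in\mathcal S_0$, each vanishing near $t=0$, with $H(u^n-u)\to0$ in probability. In that case $\sup_t|\int_0^t(u^n-u)\,dM|\to0$ in probability, where $M$ is the martingale part of $B$.

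\subsection{$G$-expectation}

Fix $T\in(0,\infty]$ and a non-empty compact convex set $\Sigma\subset\mathbb S_d$ of non-negative, possibly singular, matrices. Let $G(A)=\frac12\sup_{\sigma\in\Sigma}\operatorname{tr}(A\sigma)$ and
$$
\mathbb A=\Big\{g=\int_0^{\cdot\wedge T}g'(s)\,ds:\ g'(s)\in\Sigma\text{ a.e.}\Big\},\qquad \mathcal P=\mathcal M(\mathbb A).
$$
The set $\mathcal P$ is convex and tight. It is closed, since $P\in\mathcal P$ means that $B$ is a martingale and that $(AB_t,B_t)-2G(A)(t\wedge T)$ is a supermartingale for each $A\in\mathbb S_d$. Put
$$
\EG(X)=\sup_{P\in\mathcal P}E_P(X),\qquad c^G(A)=\sup_{P\in\mathcal P}P(A).
$$
``Quasi-surely'' (q.s.) means $P$-a.s.\ for all $P\in\mathcal P$. The space $L^p_G(\Omega_t)$ is the completion of $L_{ip}(\Omega_t)$ under $\EG(|\cdot|^p)^{1/p}$, and $\EG=\mathbb E^G$ on $L^1_G(\Omega_T)$ (\cite{DHP}, \cite[Remark 3.6]{DNS}). The space $L_G^2(\Omega_t)$ contains the entries of $B_s$ and $\qv B_s$ for $s\le t$. It is stable under Lipschitz functions and under multiplication by its bounded elements.

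By Choquet's theorem (\cite{Phelps}), each $P\in\mathcal P$ is a mixture of extreme points of $\mathcal P$. By Milman's theorem, every weakly compact family representing $\mathbb E^G$ contains these extreme points. Hence $\EG$ is the same for all such families, and it is the upper expectation used in \cite{Gao}.

\subsection{Spaces of controls}

In the $G$-framework all controls are set to zero after $T$. Let $\mathcal S$ be the set of controls \eqref{simple} with bounded $\xi_j\in L^2_G(\Omega_{t_j})^d$. Let $(M_G^2(0,T))^d$ and $\MM$ be the completions of $\mathcal S$ under
$$
\EG\Big(\int_0^T|\eta_s|^2ds\Big)^{1/2}\qquad\text{and}\qquad\EG\big(H(\eta)\big)^{1/2},
$$
respectively. The first norm dominates a multiple of the second. Under each $P\in\mathcal P$, an element of either space determines a control up to a difference of zero energy. Hence the right side of \eqref{main} is well defined.

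For $\eta\in\mathcal S$ and $r>0$ there is $\eta^{[r]}\in\mathcal S$ such that, q.s.,
\begin{equation}\label{cut}
H(\eta^{[r]})\le H(\eta)\wedge(r+2),\qquad \eta^{[r]}=\eta\ \text{ on }\{H(\eta)\le r\}.
\end{equation}
To obtain it, refine the partition until each interval contributes at most $1$ to $H(\eta)$, and multiply $\xi_j$ by $(r+1-H_{t_j}(\eta))^+\wedge1$.

\section{A variational representation for measurable functionals}

We now state the main result.

\begin{thm}\label{thmG}
Let $\Phi:\Omega_T\to[-\infty,\infty]$ be universally measurable.

{\rm(1)} Formula \eqref{main} holds, as an identity in $[-\infty,\infty]$.

{\rm(2)} If $E_P(\Phi^-)<\infty$ for each $P\in\mathcal P$, in particular if $\Phi\in L^1_G(\Omega_T)$, then the supremum may be restricted to the bounded elements of $(M_G^2(0,T))^d$.

{\rm(3)} If $\Phi$ is bounded below, then the supremum may be restricted to $\mathcal S$.

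{\rm(4)} The space $\MM$ in \eqref{main} can be replaced by $(M_G^2(0,T))^d$ for all $\Phi$ if and only if all matrices in $\Sigma$ have the same kernel.
\end{thm}

Its proof goes through the following representation for continuous martingales.

\begin{thm}\label{thmM}
Let $K$ be a Borel set with $\mathcal M(K)\ne\emptyset$, and let $\Phi:\Omega\to[-\infty,\infty]$ be universally measurable. Then
\begin{equation}\label{mainM}
\log\sup_{P\in\mathcal M(K)}E_P(e^{\Phi})=\sup_{P\in\mathcal M(K)}\ \sup_{\eta:\,E_P(H(\eta))<\infty}E_P\big(\Phi(B^\eta)-H(\eta)\big).
\end{equation}
\end{thm}

\begin{cor}\label{corcap}
For every Borel set $A\subset\Omega_T$,
$$
-\log c^G(A)=\inf\big\{\EG(H(\eta)):\ \eta\in\MM,\ c^G(B^\eta\in A)=1\big\}.
$$
\end{cor}

\begin{rmk}
(1). If $K$ consists of the single path $t\mapsto tI_{d\times d}$, then $\mathcal M(K)$ consists of Wiener measure, and \eqref{mainM} answers the question in \cite{HW}.

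(2). The family $\mathcal M(K)$ cannot be replaced by a single law $P$ unless $\qv B$ is deterministic under $P$. Indeed, for bounded $\Phi=f(\qv B)$ we have $\Phi(B^\eta)=\Phi$. The formula would give $\log E_P(e^\Phi)=E_P(\Phi)$, so $\Phi$ would be a.s.\ constant.

(3). Let $\Phi\in L^1_G(\Omega_T)$ be bounded, and let $\Phi_n\in L_{ip}(\Omega_T)$ be uniformly bounded and converge to $\Phi$ in $L_G^1$. By \eqref{main}, for all $\lambda>0$,
$$
\lambda\,\EG\big(|\Phi-\Phi_n|(B^\eta)\big)\le\log\EG\big(e^{\lambda|\Phi-\Phi_n|}\big)+\EG(H(\eta)).
$$
Hence $\Phi(B^\eta)\in L^1_G(\Omega_T)$, and $\EG$ can be replaced by $\mathbb E^G$. So \cite[Theorem 3.1]{Gao} holds as stated for every $G$.
\end{rmk}

The first lemma is known (cf.\ \cite{Follmer}, \cite{Leonard}). We recall L\'eonard's argument.

\begin{lem}\label{drift}
Let $B$ be a $P$-local martingale and let $\Ent(Q|P)<\infty$. There is a control $u$ such that $B^{-u}$ is a $Q$-local martingale and $E_Q(H(u))\le\Ent(Q|P)$.
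\end{lem}

\begin{proof}
Let $\rho_n=\inf\{t:|B_t|+\operatorname{tr}\qv B_t\ge n\}$. Let $\mathcal V$ be the linear span of the processes $\xi I_{(s\wedge\rho_n,t\wedge\rho_n]}$ with $\xi$ bounded and $\mathcal F_s$-measurable. For $h\in\mathcal V$, both $\int h\,dB$ and $H(h)$ are bounded, and $E_P\exp\{\int h\,dB-H(h)\}=1$. The entropy inequality gives
$$
\ell(h):=E_Q\Big(\int h\,dB\Big)\le\Ent(Q|P)+E_Q(H(h)).
$$
Scaling $h$, we get $\ell(h)^2\le4\Ent(Q|P)E_Q(H(h))$. By the Riesz theorem there is a control $u$ with $E_Q(H(u))\le\Ent(Q|P)$ and $\ell(h)=E_Q\int(h,d\qv B\,u)$ for all $h\in\mathcal V$. This says that each $B^{-u}_{\cdot\wedge\rho_n}$ is a $Q$-martingale.
\end{proof}

\begin{lem}\label{invert}
Let $Q$ be a law with $Q(\qv B\in K)=1$, and let $w$ be a control with $H(w)<\infty$ $Q$-a.s. Suppose that $X=B^{-w}$ is a $Q$-local martingale, and that $Q$-a.s., for every $s\geq0$, $w$ is constant on some interval $[s,s+\delta)$. Let $P'\in\mathcal M(K)$ be the law of $X$. Then there is a control $\eta$ such that, under $P'$, we have $\eta=w(B^\eta)$ and $(B^\eta,H(\eta))$ has the law of $(B,H(w))$ under $Q$.
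\end{lem}

\begin{proof}
Choose a Borel set $\Omega^*$ of full $Q$-measure on which the pathwise hypotheses on $w$ hold, and on which the quadratic sums of $X$ along a fixed sequence of partitions converge to $\qv B$ at all times.

Let $\omega,\omega'\in\Omega^*$ with $X(\omega)=X(\omega')$ on $[0,t]$. We claim that $\omega=\omega'$ on $[0,t]$. First, $\qv\omega=\qv{\omega'}$ on $[0,t]$. Let $s\le t$ be maximal with $\omega=\omega'$ on $[0,s]$, and suppose that $s<t$. Then $w(\omega)=w(\omega')$ on $[0,s]$, hence on $[0,s+\delta)$ for some $\delta>0$. Since $B=X+\int d\qv B\,w$, the paths $\omega,\omega'$ agree beyond $s$. This contradiction proves the claim.

By Lusin's theorem there are compact sets $C_n\subset\Omega^*$ with $Q(C_n)\to1$ on which $X$ is continuous. For $t\le\infty$, the claim shows that the map $X_{\cdot\wedge t}(\omega)\mapsto\omega_{\cdot\wedge t}$ is well defined for $\omega\in\bigcup_nC_n$. On the image of each $C_n$ it has compact graph, so it is Borel. Consequently there is a Borel map $\Gamma:\Omega\to\Omega$ with $\Gamma(X)=B$ $Q$-a.s., and $\Gamma$ is adapted to the $P'$-augmented filtration.

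Set $\eta=w(\Gamma)$. Then $Q$-a.s.\ we have $\eta(X)=w$ and $\qv X=\qv B$. Hence $B^\eta(X)=B$ and $H(\eta)(X)=H(w)$, which proves the lemma.
\end{proof}

The next lemma is the restarting argument. For $x\in[0,\infty]$ put $\kappa_\epsilon(x)=e^\epsilon(\sqrt x+\sqrt\epsilon)^2$.

\begin{lem}\label{restart}
Let $Q$ be a law with $Q(\qv B\in K)=1$. Let $u$ be a control such that $H(u)<\infty$ $Q$-a.s.\ and $M=B^{-u}$ is a $Q$-local martingale. For every $\epsilon>0$ there are $P'\in\mathcal M(K)$ and a control $\eta$ such that the law $Q'$ of $B^\eta$ under $P'$ satisfies
\begin{equation}\label{ratio}
e^{-\epsilon}Q\le Q'\le e^\epsilon Q,\qquad E_{P'}(H(\eta))\le\kappa_\epsilon\big(E_Q(H(u))\big).
\end{equation}
Moreover, $P'$-a.s., $H(\eta)<\infty$ and $\eta_t=0$ for all small $t$.
\end{lem}

\begin{proof}
For a control $v$ with $H(v)<\infty$ a.s., write
\begin{equation}\label{L}
L_t(v)=\int_0^t(v-u)\,dM-H_t(v-u).
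\end{equation}
Let $\epsilon_k=\epsilon2^{-k}$. For $k\ge1$ choose $u^k\in\mathcal S_0$, vanishing near $0$, such that
$$
Q\Big(\sup_t|L_t(u^k)|\ge\epsilon_k/2\Big)\le2^{-k}.
$$
Define $\tau_0=0$ and
$$
\tau_k=\inf\{t\ge\tau_{k-1}:\ |L_t(u^k)-L_{\tau_{k-1}}(u^k)|\ge\epsilon_k\},\qquad w=\sum_{k\ge1}u^kI_{[\tau_{k-1},\tau_k)}.
$$
The set $\{(t,\omega):t\ge\tau_k(\omega)\}$ is a level set of the running maximum of a continuous adapted process, so $w$ is predictable. Since $Q(\tau_k<\infty)\le2^{-k}$, a.s.\ $\tau_k=\infty$ for some $k$. Thus $w$ is a.s.\ a right-continuous step function with finitely many steps and bounded support. It vanishes near $0$, because $\tau_1>0$. Furthermore,
$$
|L_t(w)|\le\sum_{k\ge1}|L_{t\wedge\tau_k}(u^k)-L_{t\wedge\tau_{k-1}}(u^k)|\le\epsilon .
$$

So $e^{L(w)}$ is a bounded $Q$-martingale, and $dQ'=e^{L_\infty(w)}dQ$ satisfies the first part of \eqref{ratio}. By Girsanov's theorem, $B^{-w}$ is a $Q'$-local martingale. Taking expectations in \eqref{L} along a localizing sequence gives $E_Q(H(w-u))\le\epsilon$. Therefore
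$$
E_{Q'}(H(w))\le e^\epsilon E_Q(H(w))\le\kappa_\epsilon\big(E_Q(H(u))\big).
$$
Now apply Lemma \ref{invert} to $Q'$ and $w$.
\end{proof}

The last lemma turns a control defined under one measure into an element of the spaces of Section 2.3. Let $\Lambda_t(\eta)$ denote either $H_t(\eta)$ or $\int_0^{t\wedge T}|\eta_s|^2ds$, and let $\mathbb M$ be the corresponding completion of $\mathcal S$. Write $\|\eta\|_P^2=E_P(\Lambda_\infty(\eta))$ and $\|\eta\|_G^2=\EG(\Lambda_\infty(\eta))$.

\begin{lem}\label{extend}
Let $P$ be an extreme point of $\mathcal P$, let $v$ be a control with $\|v\|_P<\infty$, and let $\epsilon>0$. There is $\eta\in\mathbb M$ with $\|\eta-v\|_P=0$ and $\|\eta\|_G\le\|v\|_P+\epsilon$.
\end{lem}

\begin{proof}
{\it Step 1.} The variables $c+\int h\,dB$, with $c\in\rr$ and $h\in\mathcal S_0$, are dense in $L^1(P)$ (cf.\ \cite{Douglas}, \cite{JY}). Indeed, let $f$ be orthogonal to all of them, with $|f|\le1$. Then $B$ is a martingale under the two probability measures $(1\pm f)P$, so both belong to $\mathcal P$. Their average is $P$, so $f=0$.

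{\it Step 2.} Let $v\in\mathcal S_0$ and $0<\gamma<\delta$. Quasi-surely, $\Lambda_t(v)$ is bounded by a constant $C$, is uniformly Lipschitz in $t$, and is constant after a fixed time. By Step 1, choose $X_t=c+\int_0^th\,dB$ with $E_P|X_\infty-\Lambda_\infty(v)|\le\gamma$. In particular $|c-\|v\|_P^2|\le\gamma$. Define
$$
Y_t=\max_{s\le t}\big(\Lambda_s(v)-X_s\big),\qquad\chi(y)=(2-y/\delta)^+\wedge1,\qquad\eta_t=\chi(Y_t)v_t .
$$
Let $Y^n_t$ be the same maximum taken over $s\in2^{-n}\mathbb Z\cap[0,t]$. Then $\chi(Y^n)v\in\mathcal S$, and the Burkholder--Davis--Gundy inequality gives $\EG(\sup_t|Y_t-Y_t^n|^4)=O(2^{-n})$. Hence $\eta\in\mathbb M$.

Let $\tau=\inf\{t:Y_t\ge2\delta\}$. Since $Y_0=-c<2\delta$ and $\eta=0$ after $\tau$, we have q.s.
$$
\Lambda_\infty(\eta)\le\Lambda_\tau(v)\le X_\tau+2\delta .
$$
Under \emph{every} law in $\mathcal P$, the process $X$ is an $L^2$-bounded martingale starting from $c$. Therefore
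$$
\|\eta\|_G^2\le c+2\delta\le\|v\|_P^2+3\delta .
$$
On the other hand, under $P$,
$$
\Lambda_t(v)-X_t\le E_P\big(|\Lambda_\infty(v)-X_\infty|\,\big|\,\mathcal F_t\big).
$$
By Doob's inequality, $P(Y_\infty>\delta)\le\gamma/\delta$. Hence $\|\eta-v\|_P^2\le C\gamma/\delta$, which tends to $0$ with $\gamma$.

{\it Step 3.} The set $\mathcal S_0$ is dense for $\|\cdot\|_P$. So, by Step 2, for every $v$ with $\|v\|_P<\infty$ and every $\delta>0$ there is $\eta\in\mathbb M$ with $\|\eta\|_G\le\|v\|_P+\delta$ and $\|v-\eta\|_P\le\delta$. Apply this for $k=1,2,\dots$ to $v-\eta^1-\dots-\eta^{k-1}$ with $\delta=\epsilon2^{-k-1}$, and call the result $\eta^k$. Then $\sum_k\|\eta^k\|_G\le\|v\|_P+\epsilon$, and $\eta=\sum_k\eta^k$ is as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorems \ref{thmG} and \ref{thmM}]
Let $S=\sup_{P\in\mathcal M(K)}E_P(e^\Phi)$, where $K=\mathbb A$ for Theorem \ref{thmG}. Fix $P\in\mathcal M(K)$ and $\eta$ with $E_P(H(\eta))<\infty$. We show that
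\begin{equation}\label{lower}
E_P\big(\Phi(B^\eta)-H(\eta)\big)\le\log S .
\end{equation}

{\it Step 1. Bounded $\Phi$.} Suppose first that $H(\eta)$ is bounded, and put $D=\exp\{-\int\eta\,dB-H(\eta)\}$. By Girsanov's theorem, the law of $B^\eta$ under $D\,dP$ belongs to $\mathcal M(K)$. By Jensen's inequality,
$$
\log S\ge\log E_P\big(De^{\Phi(B^\eta)}\big)\ge E_P\big(\Phi(B^\eta)-H(\eta)\big).
$$
For general $\eta$, stop the control when $H_t(\eta)$ reaches $n$. This changes nothing on $\{H(\eta)<n\}$, and \eqref{lower} follows as $n\to\infty$.

{\it Step 2. General $\Phi$.} Apply Step 1 to $(\Phi\wedge m)\vee(-n)$ and let $m\to\infty$. This gives
$$
E_P\big(\Phi(B^\eta)\vee(-n)\big)-E_P(H(\eta))\le\log(S+e^{-n}).
$$
Letting $n\to\infty$ proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorems \ref{thmG} and \ref{thmM}]
Fix $P\in\mathcal M(K)$ with $E_P(e^\Phi)>0$. We must show that the relevant supremum is at least $\log E_P(e^\Phi)$. By monotone convergence we may assume that $\Phi$ is bounded above. Replacing $\Phi$ by a Borel minorant equal to it $P$-a.s., we may assume that it is Borel. Let $dQ=e^\Phi dP/E_P(e^\Phi)$. Since $\Phi e^\Phi$ is bounded, $\Phi\in L^1(Q)$ and $\Ent(Q|P)=E_Q(\Phi)-\log E_P(e^\Phi)$. Lemma \ref{drift} gives a control $u$ with
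\begin{equation}\label{weak}
E_Q(\Phi)-E_Q(H(u))\ge\log E_P(e^\Phi).
\end{equation}

{\it Step 1. Theorem \ref{thmM}.} Take $P'$ and $\eta$ from Lemma \ref{restart}. By \eqref{ratio}, $\Phi(B^\eta)$ and $H(\eta)$ are $P'$-integrable, and
$$
E_{P'}\big(\Phi(B^\eta)-H(\eta)\big)\ge E_Q(\Phi)-(e^\epsilon-1)E_Q|\Phi|-\kappa_\epsilon\big(E_Q(H(u))\big).
$$
As $\epsilon\to0$, the right side tends to the left side of \eqref{weak}.

{\it Step 2. Part (1).} From now on $K=\mathbb A$. Write $P'$ as a mixture of extreme points of $\mathcal P$. For almost all of them the Borel functions $\Phi(B^\eta)$ and $H(\eta)$ are integrable. Among these there is one, $P^*$, with
$$
E_{P^*}\big(\Phi(B^\eta)-H(\eta)\big)\ge E_{P'}\big(\Phi(B^\eta)-H(\eta)\big).
$$
Lemma \ref{extend} gives $\tilde\eta\in\MM$ with $H(\tilde\eta-\eta)=0$ $P^*$-a.s. Then $B^{\tilde\eta}=B^\eta$ and $H(\tilde\eta)=H(\eta)$ $P^*$-a.s. This proves (1).

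{\it Step 3. Part (2).} Now $\Phi\in L^1(P)$, so $Q$ is equivalent to $P$. Let $Z$ be the density process of $Q$ with respect to $P$; it is bounded. Fix $\epsilon>0$, and choose $u^n\in\mathcal S_0$ with $H(u^n-u)\to0$ in probability. With the notation \eqref{L}, set
$$
\sigma_n=\inf\{t:|L_t(u^n)|\ge\epsilon\},\qquad w^n=u^nI_{[0,\sigma_n)},\qquad dQ_n=Z_{\sigma_n}e^{L_{\sigma_n}(u^n)}dP .
$$
On $\mathcal F_{\sigma_n}$ we have $dQ_n=e^{L_{\sigma_n}(u^n)}dQ$. So $Q_n$ is a probability measure under which $B^{-w^n}$, stopped at $\sigma_n$, is a local martingale. Since $dQ_n/dP$ is $\mathcal F_{\sigma_n}$-measurable, $B-B_{\cdot\wedge\sigma_n}$ is also a $Q_n$-local martingale. Hence Lemma \ref{invert} applies to $(Q_n,w^n)$. It gives $P_n\in\mathcal P$ and a control $\eta^n$, which we may take bounded and with bounded support in time.

As in Lemma \ref{restart}, $E_{P_n}(H(\eta^n))\le\kappa:=\kappa_\epsilon(E_Q(H(u)))$. We also have $\sup_t|L_t(u^n)|\to0$ in probability. Therefore $\delta_n:=Q_n(\sigma_n<\infty)\to0$, and $dQ_n/dP\to dQ/dP$ boundedly in probability. Thus
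\begin{equation}\label{bdd}
\liminf_{n\to\infty}E_{P_n}\big(\Phi(B^{\eta^n})-H(\eta^n)\big)\ge E_Q(\Phi)-\kappa .
\end{equation}
Repeat Step 2 for $(P_n,\eta^n)$, using Lemma \ref{extend} with $\mathbb M=(M_G^2(0,T))^d$. Project the resulting process onto a ball containing the values of $\eta^n$. The projection is Lipschitz, so it preserves $\mathbb M$, and it changes nothing under the extreme point. Letting $n\to\infty$ and then $\epsilon\to0$ proves (2).

{\it Step 4. Part (3).} Now $|\Phi|\le b$ for some $b$. The equation $\hat\eta^n=u^n(B^{\hat\eta^n})$ can be solved uniquely, one partition interval after another. The stability properties of $L^2_G$ show by induction that $\hat\eta^n\in\mathcal S$. Under $P_n$ we have $\eta^n=w^n(B^{\eta^n})$, so $\eta^n$ solves the same equation outside an event of probability $\delta_n$. Hence $P_n(\hat\eta^n\ne\eta^n)\le\delta_n$. By \eqref{cut} and Markov's inequality, replacing $\eta^n$ by $(\hat\eta^n)^{[r]}\in\mathcal S$ lowers the expectation in \eqref{bdd} by at most
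$$
2b(\delta_n+\kappa/r)+(r+2)\delta_n .
$$
Letting $n\to\infty$, $r\to\infty$ and $\epsilon\to0$, in this order, proves (3).

{\it Step 5. Part (4).} Suppose that all $\sigma\in\Sigma$ have the same kernel, and let $\pi$ be the orthogonal projection onto their common range. By compactness, $(\sigma x,x)\ge c|\pi x|^2$ on $\Sigma\times\rr^d$ for some $c>0$. So for $\eta\in\MM$ we have $\pi\eta\in(M_G^2(0,T))^d$ and $H(\eta-\pi\eta)=0$. The converse is proved in Section 4.1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcap}]
If $c^G(B^\eta\in A)=1$, then \eqref{main} with $\Phi=-\lambda I_{A^c}$ gives $\log(c^G(A)+e^{-\lambda})\ge-\EG(H(\eta))$, and we let $\lambda\to\infty$. Conversely, let $c^G(A)>0$ and $\epsilon>0$. Steps 1 and 2 above, with $\Phi=\log I_A$, give an extreme point $P^*$ and a control $v$ such that $P^*(B^v\in A)=1$ and $E_{P^*}(H(v))\le-\log c^G(A)+\epsilon$. The norm bound in Lemma \ref{extend} completes the proof.
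\end{proof}

\section{Two counterexamples}

In this section $\Delta_kX$ denotes the increment of $X$ over the interval $I_k$.

\subsection{The energy norm is needed for degenerate $G$}

Suppose that $\sigma_0x=0\ne\sigma_1x$ for some $\sigma_0,\sigma_1\in\Sigma$ and $x\in\rr^d$. Choose disjoint intervals $I_k\subset[0,T\wedge1]$, $k\ge1$, of positive length. Define $g\in\mathbb A$ by $g'=(1-2^{-k})\sigma_0+2^{-k}\sigma_1$ on $I_k$, and $g'=\sigma_1$ elsewhere. By L\'evy's theorem, $\mathcal M(\{g\})$ consists of one Gaussian law $P_g$. Under it the variables $(x,\Delta_kB)$ are independent and non-degenerate. Choose $q_k$ so that $A_k=\{(x,\Delta_kB)\le q_k\}$ has probability $1-2^{-k}$, and set
$$
A=\{\qv B=g\}\cap\bigcap_{k\ge1}A_k,\qquad\Phi=\log I_A .
$$
Since $P_g(A)>0$, the left side of \eqref{main} is finite.

Suppose that $E_P(\Phi(B^\eta)-H(\eta))>-\infty$ for some $P\in\mathcal P$ and some $\eta\in(M_G^2(0,T))^d$. Then $B^\eta\in A$ a.s., so $\qv B=g$ and $P=P_g$. Put
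$$
\eta^k=\frac{(g'x,\eta)}{(g'x,x)}\,x\,I_{I_k}.
$$
Then $(x,\Delta_kB^{\eta^k})=(x,\Delta_kB^\eta)$, so $B^{\eta^k}\in A_k$ a.s. On $I_k$ we have $g'x=2^{-k}\sigma_1x$. Hence $H(\eta^k)\le C2^{-k}\int_{I_k}|\eta_s|^2ds$, where $C=|\sigma_1x|^2/(2(\sigma_1x,x))$. By \eqref{lower} with $K=\{g\}$ and the functional $\log I_{A_k}$,
$$
2^{-k}\le-\log P_g(A_k)\le E_P(H(\eta^k))\le C2^{-k}E_P\int_{I_k}|\eta_s|^2ds .
$$
Summing $E_P\int_{I_k}|\eta_s|^2ds\ge1/C$ over $k$ gives a contradiction. So the supremum over $(M_G^2(0,T))^d$ is $-\infty$. This completes the proof of Theorem \ref{thmG}(4).

\subsection{The compact family is needed}

Let $d=T=1$ and $\Sigma=[1,4]$. Let $W$ be a Brownian motion. For a $[1,2]$-valued process $\theta$, progressively measurable for the filtration of $W$, let $P_\theta$ be the law of $\int\theta\,dW$. These laws also represent $\mathbb E^G$ on $L^1_G$ (\cite{DHP}). We show, with a variant of Tsirelson's equation, that \eqref{main} fails for a bounded Borel $\Phi$ if $\EG$ is replaced by $\sup_\theta E_{P_\theta}$.

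For $k\ge0$ let $t_k=2^{-k}$, $I_k=(t_{k+1},t_k]$ and $\ell_k=|I_k|$. Let $s_k(x)=\operatorname{sgn}\sin(\pi x/\ell_k)$, so that $s_k(x+\ell_k)=-s_k(x)$. Put $\gamma_k=(\Delta_k\qv B/\ell_k)^{1/2}$, and let $\xi_k=-1$ if $\gamma_k=1$ and $\xi_k=1$ otherwise. Define
$$
A=\big\{\gamma_k\in\{1,2\}\text{ and }\xi_k=\xi_{k+1}\,s_{k+1}(\Delta_{k+1}B/\gamma_{k+1})\text{ for all }k\ge0\big\}.
$$

We claim that $P_\theta(A)=0$ for every $\theta$. Realize $B$ as $\int\theta\,dW$. On $A$ we have $\theta=\gamma_k$ a.e.\ on $I_k$, so $\Delta_kB/\gamma_k=\Delta_kW$. Thus on $A$, for every $n\ge1$,
$$
\xi_0=V_n:=\xi_n\prod_{k=1}^ns_k(\Delta_kW).
$$
Let $F$ be a bounded function of the increments of $W$ after $t_m$, where $m\ge1$. For $n>m$, the factor $s_{n-1}(\Delta_{n-1}W)$ is centered and independent of $F$ and of the other factors of $V_n$. So $E(FV_n)=0$. Such $F$ are dense in $L^2(\sigma(W))$, so $V_n\to0$ weakly. Hence $P_\theta(A)=E(I_A\xi_0V_n)\to0$, which proves the claim.

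Now let $\theta=1$ on $I_k$ if $s_{k+1}(\Delta_{k+1}W)=-1$, and $\theta=2$ on $I_k$ otherwise. Define
$$
\eta_t=\frac13\Big(4-\frac{\qv B_t-\qv B_{t_{k+1}}}{t-t_{k+1}}\Big),\qquad t\in I_k .
$$
This process is bounded q.s., satisfies $\eta_t\in L^2_G(\Omega_t)$, and is locally Lipschitz in $t$ inside each $I_k$, uniformly q.s. So $\eta\in M_G^2(0,1)$. Under $P_\theta$ we have $\eta=I_{\{\xi_k=-1\}}$ on $I_k$, and therefore
$$
s_{k+1}(\Delta_{k+1}B^\eta/\gamma_{k+1})=\xi_{k+1}\,s_{k+1}(\Delta_{k+1}W)=\xi_{k+1}\xi_k .
$$
Thus $B^\eta\in A$ a.s., and $H(\eta)\le1/2$. For $\Phi=I_A$, the modified left side of \eqref{main} is $0$, while the modified right side is at least $1/2$.

\section{Adapted shifts of Wiener measure}

For Wiener measure $\mu$ on $\Omega$, the factor $e^{\pm\epsilon}$ in Lemma \ref{restart} can be removed if we give up invertibility. We prove this only in the linear case.

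\begin{thm}\label{exact}
For every probability measure $Q\ll\mu$ there is a control $\eta$, with $H(\eta)<\infty$ $\mu$-a.s., such that $B^\eta$ has law $Q$ under $\mu$. The infimum of $E_\mu(H(\eta))$ over all such controls equals $\Ent(Q|\mu)$.
\end{thm}

The idea is to write $Q$ as a mixture of laws of invertible shifts, and to choose among them using randomness hidden by a small drift.

\begin{lem}\label{hide}
For every $\delta>0$ there are a control $v$ with $|v|\le\delta I_{[0,1]}$ and random variables $V_k$, $k\ge1$, with the following properties under $\mu$. The process $Y=B^v$ has law $\mu$. The $V_k$ are i.i.d., uniform on $[0,1]$ and independent of $Y$. Each $V_k$ is $\mathcal F_{2^{-k+1}}$-measurable.
\end{lem}

\begin{proof}
Let $\beta$ be a real Brownian motion on an interval $[0,r]$. It suffices to find a drift bounded by $\delta$, predictable for $\beta$, such that the shifted process is again a Brownian motion and is independent of some uniform $\sigma(\beta)$-measurable variable. We then apply this construction separately to the increments of the first coordinate of $B$ on each interval $[2^{-k},2^{-k+1}]$.

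Let $I_n=(r2^{-n-1},r2^{-n}]$ and $\ell_n=|I_n|$ for $n\ge0$. Let $U_n$ be the fractional part of $\Delta_n\beta/(\delta\ell_n)$. Put $\alpha=\delta U_{n+1}$ on $I_n$, and $Z=\beta-\int\alpha\,ds$. Then
$$
U_n\equiv U_{n+1}+\Delta_nZ/(\delta\ell_n)\pmod 1 .
$$
Under an equivalent measure $\tilde P$, the process $Z$ is a Brownian motion in the filtration of $\beta$. We recall Tsirelson's argument. Let $m\ne0$ be an integer, and let $F$ be a bounded function of the increments of $Z$ after some positive time. Iterating the congruence and using independence of increments, we get for all large $n$
$$
\big|E_{\tilde P}(e^{2\pi imU_0}F)\big|\le\|F\|_\infty\exp\{-2\pi^2m^2/(\delta^2\ell_n)\}.
$$
Letting $n\to\infty$, we see that under $\tilde P$ the variable $U_0$ is uniform and independent of $Z$.

Under the original measure, the conditional law of $U_0$ given $Z$ therefore has no atoms. Its distribution function, evaluated at $U_0$, is a uniform variable $V$ independent of $Z$. Let $\hat\alpha$ be the predictable projection of $\alpha$ on the filtration of $Z$. The innovation process $Z+\int\hat\alpha\,ds=\beta+\int(\hat\alpha-\alpha)\,ds$ is a martingale in that filtration, hence a Brownian motion by L\'evy's theorem. It is independent of $V$, and $|\hat\alpha-\alpha|\le\delta$.
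\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The bound $\Ent(Q|\mu)\le E_\mu(H(\eta))$ is known (\cite[Proposition 1]{Lehec}); it also follows from \eqref{lower} and the Donsker--Varadhan formula.

{\it Step 1. A mixture.} Lemma \ref{restart} applies, with $P'=\mu$, to every law $R\ll\mu$. Indeed, if $Z=1+\int\zeta\,dB$ is the density process of $R$, then $\inf_tZ_t>0$ $R$-a.s., and $u=\zeta/Z$ is a drift of a.s.\ finite energy. If $\Ent(R|\mu)<\infty$, we take $u$ from Lemma \ref{drift}.

Let $0<\epsilon\le1/2$, $\epsilon_j=\epsilon2^{-j}$ and $R_1=Q$. Given $R_j$, apply Lemma \ref{restart} with $\epsilon_j$. We obtain a control $\eta^j$ such that the law $Q_j$ of $B^{\eta^j}$ is within a factor $e^{\pm\epsilon_j}$ of $R_j$. Set $R_{j+1}=2R_j-Q_j$. This is a probability measure within a factor $e^{\pm2\epsilon_j}$ of $R_j$. Hence $e^{-2\epsilon}Q\le R_j\le e^{2\epsilon}Q$ for all $j$. Since $Q=\sum_{j\le n}2^{-j}Q_j+2^{-n}R_{n+1}$, we get
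$$
Q=\sum_{j\ge1}2^{-j}Q_j .
$$
If $\Ent(Q|\mu)<\infty$, then
$$
\Ent(R_j|\mu)\le\Ent(Q|\mu)+2\epsilon+(e^{2\epsilon}-1)E_Q|\log(dQ/d\mu)| ,
$$
and so $\sup_jE_\mu(H(\eta^j))\le\Ent(Q|\mu)+o(1)$ as $\epsilon\to0$.

{\it Step 2. Choosing the index in time.} Take $v$, $Y$ and $V_k$ from Lemma \ref{hide}. Split each $V_k$ into i.i.d.\ uniform variables $V_{k,j}$, $j\ge1$. The stopping times
$$
s_j=1\wedge\min_{i\le j}\inf\Big\{t:\int_0^t|\eta^i_s(Y)|^2ds>0\Big\}
$$
are functions of $Y$. They are a.s.\ positive and non-increasing in $j$. Let $k_j$ be the least $k\ge1$ with $2^{-k+1}\le s_j$, and define
$$
E_j=\{V_{k_j,j}\le1/(2^j-1)\}\in\mathcal F_{s_j}.
$$
Given $Y$, these events are independent, with probabilities $1/(2^j-1)$. Let $J$ be the largest $j$ for which $E_j$ occurs. Then $J$ is independent of $Y$, and
$$
\mu(J\le n)=\prod_{j>n}\frac{1-2^{-j+1}}{1-2^{-j}}=1-2^{-n}.
$$
Moreover $\{J=j\}\in\mathcal F_{s_j}$, because $s_i\le s_j$ for $i\ge j$. Therefore
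$$
\eta=v+\sum_{j\ge1}I_{\{J=j\}}I_{(s_j,\infty)}\,\eta^j(Y)
$$
is predictable, and has a.s.\ finite energy. The process $B^\eta=Y+\int\eta^J(Y)\,ds$ has law $\sum_j2^{-j}Q_j=Q$. Finally,
$$
E_\mu(H(\eta))^{1/2}\le\delta+\sup_jE_\mu(H(\eta^j))^{1/2},
$$
and we let $\delta$ and $\epsilon$ tend to $0$.
\end{proof}

\section{An abstract large deviation principle for Borel functionals}

We finally extend \cite[Theorems 4.1 and 4.2]{Gao} to degenerate $G$, and remove the quasi-continuity assumption (A0) made there. Let $T<\infty$. For $(f,g)\in\Omega_T\times\mathbb A$ set
$$
J(f,g)=\sup_k\Big\{\int_0^T(k,df)-\frac12\int_0^T(k,dg\,k)\Big\},
$$
the supremum being over step functions $k$. By the Riesz theorem, $J(f,g)<\infty$ exactly when $f=\int_0^\cdot g'h\,ds$ with $\int_0^T(h,g'h)\,ds<\infty$, and then $J(f,g)=\frac12\int_0^T(h,g'h)\,ds$. The sets $\{J\le r\}$ are closed and equicontinuous, hence compact in the uniform topology.

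Let $(\mathcal Y,\rho)$ be a Polish space, let $\Psi^\epsilon:\Omega_T\times\mathbb A\to\mathcal Y$ be Borel, and put $Z^\epsilon=\Psi^\epsilon(\sqrt\epsilon B,\qv B)$. Write $F^\eta=B^\eta-B$. Assume that there is a map $\Psi:\{J<\infty\}\to\mathcal Y$ with the following two properties.

(B1). $\Psi$ is continuous on each set $\{J\le r\}$.

(B2). For all $r>0$ and $\varphi\in C_b(\mathcal Y)$,
$$
\lim_{\epsilon\to0}\ \sup_{\eta\in\mathcal S,\ H(\eta)\le r\text{ q.s.}}\EG\Big(\big|\varphi\circ\Psi^\epsilon(\sqrt\epsilon B+F^\eta,\qv B)-\varphi\circ\Psi(F^\eta,\qv B)\big|\Big)=0 .
$$

For non-degenerate $G$, these follow from conditions (A3) and (A2) of \cite{Gao}, respectively. Let $I(y)=\inf\{J(f,g):\Psi(f,g)=y\}$.

\begin{thm}
Under {\rm(B1)} and {\rm(B2)}, $I$ has compact level sets and
\begin{equation}\label{laplace}
\lim_{\epsilon\to0}\epsilon\log\EG\big(e^{\varphi(Z^\epsilon)/\epsilon}\big)=\sup_{y\in\mathcal Y}\{\varphi(y)-I(y)\},\qquad\varphi\in C_b(\mathcal Y).
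\end{equation}
Moreover, for every closed $F\subset\mathcal Y$ and every open $O\subset\mathcal Y$,
$$
\limsup_{\epsilon\to0}\epsilon\log c^G(Z^\epsilon\in F)\le-\inf_FI,\qquad\liminf_{\epsilon\to0}\epsilon\log c^G(Z^\epsilon\in O)\ge-\inf_OI .
$$
\end{thm}

\begin{proof}
By (B1) and compactness, $\{I\le r\}=\Psi(\{J\le r\})$ is compact. Let $|\varphi|\le b$. By Theorem \ref{thmG}(3) and scaling,
$$
\epsilon\log\EG\big(e^{\varphi(Z^\epsilon)/\epsilon}\big)=\sup_{\eta\in\mathcal S,\,P\in\mathcal P}E_P\big(\varphi\circ\Psi^\epsilon(\sqrt\epsilon B+F^\eta,\qv B)-H(\eta)\big).
$$
Only pairs with $E_P(H(\eta))\le2b$ matter. For these, replacing $\eta$ by $\eta^{[r]}$ loses at most $4b^2/r$. Since $H(\eta)=J(F^\eta,\qv B)$, condition (B2) gives the upper bound in \eqref{laplace} on letting $\epsilon\to0$ and then $r\to\infty$.

For the lower bound, take $g\in\mathbb A$, the Gaussian law $P_g$, and a deterministic step function $\eta=h$. By (B2), the lower limit is at least $\varphi\circ\Psi(f,g)-J(f,g)$, where $f=\int_0^\cdot g'h\,ds$. Step functions are dense in the energy norm, so by (B1) this holds whenever $J(f,g)<\infty$.

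For non-empty closed $F$, apply \eqref{laplace} to $\varphi=-m(1\wedge m\rho(\cdot,F))$. As $m\to\infty$, the right side tends to $-\inf_FI$, because the level sets are compact. If $O$ contains the ball of radius $\delta$ about $y$, take $\varphi=-m(1\wedge\rho(\cdot,y)/\delta)$. Then $\EG(e^{\varphi(Z^\epsilon)/\epsilon})\le e^{-m/\epsilon}+c^G(Z^\epsilon\in O)$. Letting $\epsilon\to0$ and then $m\to\infty$ gives the lower bound $-I(y)$.
\end{proof}

\end{document}
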